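\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hp}{\hat{\mathbf{p}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bep}{\bm{\varepsilon}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\lin}{\Big|_{\mathrm{lin}\,\ep_1\ldots\ep_N}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Worldline Master Formulas in the Coulomb Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

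\noindent\textit{ABSTRACT:}\\
Master formulas of the Bern--Kosower type combine all Feynman diagrams with $N$ photons attached to a line or loop into one parameter integral. They are known in vacuum and in constant, plane-wave and closely related backgrounds. We derive master formulas for the field of a point nucleus, in scalar and spinor QED, for any number of off-shell photons.

The first part treats the dressed propagators. After a change of proper time, the Coulomb propagation and every photon vertex act as $(D+2)\times(D+2)$ matrices, and the integrand becomes a power of one matrix element of their product. No partial waves, intermediate states or integrals over space remain. The leading term has as many parameter integrals as in vacuum, and is the complete answer for nonrelativistic hydrogen with retardation. The relativistic fine-structure interactions enter as further vertices. We prove that the resulting series converges to the exact dressed propagator for $Z\alpha<1/2$ in scalar QED and for $Z\alpha<\sqrt3/2$, that is $Z\le118$, in spinor QED, provided the intermediate energies avoid the continuum and explicit neighbourhoods of the Bohr levels.

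The second part closes the line. The one-loop integrand is a single residue of an inverse determinant. The corresponding series converges to the exact Euclidean amplitude for $N\ge5$, where no ultraviolet subtraction is needed.

\tableofcontents

\section{Introduction}

Feynman's path integral for a charged scalar dates from 1950 \cite{Feynman}. It became a practical tool four decades later, when Bern and Kosower \cite{BK} and Strassler \cite{Strassler} showed how to generate all one-loop diagrams with $N$ gauge bosons from a single ``master formula''. Analogous formulas for an open line followed in scalar QED \cite{Daik,ABS} and in spinor QED \cite{Spin}. The lecture notes of Corradini, Schubert, Edwards and Ahmadiniaz \cite{Notes} develop these results and discuss their extension to a constant field. We use their conventions.

Master formulas now exist for constant fields \cite{RSS,Ahmad}, plane waves \cite{ES,CEIR}, a combination of the two \cite{SS}, and impulsive pp-waves (see the review \cite{Review}). Most recently non-null waves have been treated by expanding about a plane wave \cite{NonNull}. The field of a nucleus is missing from this list. Calculations to all orders in $Z\alpha$ normally expand each propagator in partial waves and perform a radial integral at each vertex \cite{YM,Delbrueck}. Krachkov's recent path integral treatment \cite{Krachkov} avoids this, but applies at leading order in $m/E$ and to the propagator without photons. For nonrelativistic hydrogen the two-photon amplitude with retardation is known in closed form \cite{Fronsdal,GC}; methods for higher orders are reviewed in \cite{MVM}.

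Here we obtain the following, for arbitrary $N$.
\begin{enumerate}
\item A master formula for the dressed scalar propagator in the Coulomb field, Eq.~\eqref{master}, and one for the Dirac propagator, Eq.~\eqref{spinmaster}. Each is a series of explicit parameter integrals whose first term already contains the Sommerfeld parameter to all orders.
\item A proof that these series converge geometrically to the exact propagators, under the conditions \eqref{cond} and \eqref{condspin}.
\item The corresponding one-loop formula, Eq.~\eqref{loopmaster}.
\end{enumerate}

Several of our ingredients are old. The change of proper time is that of Duru and Kleinert \cite{DK}. The action of $SO(4,2)$ on the hydrogen atom, including the fact that a plane wave is a group element, goes back to Barut and Kleinert \cite{BarutK} and Fronsdal \cite{Fronsdal}. Without photons our leading term is the Green function of Hostler and Schwinger \cite{Hostler}, and the idea of treating the remaining relativistic terms as a perturbation is found in \cite{Hostler,Gorshkov}. The trace needed for the loop is the character of the scalar singleton \cite{FF}, which we rederive in the form we need. What is new, to our knowledge, is the generating formula for all $N$, its convergent completion to the relativistic theory, and its one-loop version.

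We derive everything in the operator language, which avoids the ordering questions raised by a change of time in a path integral. The estimates are collected in three appendices.

\section{Scalar QED}

\subsection{The propagator at fixed energy}

We work in $D=d+1\ge4$ dimensions with metric $(-,+,\ldots,+)$, and abbreviate $h=D/2-1$. The kinetic momentum is $\Pi_\mu=-i\partial_\mu+eA_\mu$. The background is $eA^0=a/r$ in every dimension, with $a=Z\alpha$ and $r=|\bx|$. At energy $E$, the operator $\Pi^2+m^2$ is the value at $z=a$ of
\begin{equation}
\HH(z)=\hp^2+\kappa^2-\frac{2\kappa\eta}{r}-\frac{z^2}{r^2}\,,
\qquad \kappa=\sqrt{m^2-E^2}\,,\qquad \eta=\frac{aE}{\kappa}\,,
\label{H}
\end{equation}
where $\hp=-i\nabla$. The last term produces the fine structure, and we have given it its own coupling $z$. We always take $\Re\kappa>0$, which excludes only the real energies with $|E|\ge m$.

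Now add $N$ plane waves $\ep_i^\mu e^{ik_i\cdot x}$, with real $\bk_i$ and arbitrary $k_i^0$ and $\ep_i$. They generate the vertices
\begin{equation}
V_i=e\,e^{ik_i\cdot x}\,\ep_i\cdot(2\Pi+k_i)\,,\qquad
V_{ij}=2e^2\,\ep_i\cdot\ep_j\,e^{i(k_i+k_j)\cdot x}\,,
\label{vertices}
\end{equation}
where $\Pi$ contains the background only. The dressed propagator $G_N$ is the sum of all products $\HH^{-1}(-V)\HH^{-1}\cdots(-V)\HH^{-1}$ in which each photon occurs once. The energies on the line are $E_I=E+\sum_{i\in I}k_i^0$ with $I\subset\{1,\ldots,N\}$. We write $\kappa_I$ and $\eta_I$ for the corresponding parameters.

These products have a precise meaning. Let $H^1$ be the Sobolev space of functions with $\psi,\nabla\psi\in L^2$, and $H^{-1}$ its dual. Hardy's inequality,
\begin{equation}
(h-\tfrac12)\,\|\psi/r\|\le\|\nabla\psi\|\,,
\label{Hardy}
\end{equation}
shows that $\HH(z)$ and all vertices are bounded maps from $H^1$ to $H^{-1}$. By $\HH^{-1}$ we mean the inverse between these spaces.

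At the ends of the line we place damped plane waves,
\begin{equation}
\phi_{\lambda,\bp}=e^{-\lambda r+i\bp\cdot\bx}\,,\qquad
(\lambda,\bp)\in\mathcal T:=\{\Re\lambda>|\Im\bp|\}\,,
\end{equation}
and define
\begin{equation}
\mathfrak D_N=\int d^dx\;\frac{\phi_{\lambda',\bp'}}{r}\;G_N\,\frac{\phi_{\lambda,\bp}}{r}\,.
\label{defD}
\end{equation}
This determines $G_N$. Applying $\partial_\lambda\partial_{\lambda'}$ and letting $\lambda,\lambda'\to0$ gives the momentum space propagator as a distribution, with both momenta ingoing.

\subsection{A new proper time}

Instead of $\HH$ we exponentiate $r\HH$, which amounts to the substitution $d\tau=r\,ds$ on the worldline. The advantage is that $r\HH(0)$ preserves the family $\phi_{\lambda,\bp}$, and acts linearly on suitable labels.

Introduce $(D+2)$-component vectors $X=(w,y,\bu,v)$ on the cone $wv=y^2+\bu^2$, and put
\begin{equation}
X(\lambda,\bp)=(1,\lambda,\bp,\lambda^2+\bp^2)\,,\qquad
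\phi_X=w^{-h}\,\phi_{y/w,\,\bu/w}\,.
\end{equation}
Powers of $w$ are fixed by continuity; in four dimensions $h=1$ and no choice arises. We say that an operator $\hat O$ corresponds to a matrix $O$, written $\hat O\leftrightarrow O$, if $\hat O\phi_X=\frac{d}{dt}\phi_{e^{tO}X}\big|_{t=0}$. From
\begin{equation}
r\hp\,\phi_{\lambda,\bp}=(r\bp+i\lambda\bx)\phi_{\lambda,\bp}\,,\qquad
r\hp^2\phi_{\lambda,\bp}=\big[r(\bp^2-\lambda^2)+2i\lambda\,\bp\cdot\bx+2h\lambda\big]\phi_{\lambda,\bp}
\end{equation}
one reads off
\begin{equation}
\begin{aligned}
-r\hp^2&\leftrightarrow M_0\,, & M_0X&=(2y,\;v,\;\mathbf 0,\;0)\,,\\
-2r\,\bxi\cdot\hp&\leftrightarrow\bxi\cdot\bB\,, & \bxi\cdot\bB\,X&=(0,\;2\bxi\cdot\bu,\;-2y\bxi,\;0)\,,\\
-r&\leftrightarrow C\,, & CX&=(0,\;w,\;\mathbf 0,\;2y)\,,\\
i\bxi\cdot\bx&\leftrightarrow\bxi\cdot\bP\,, & \bxi\cdot\bP\,X&=(0,\;0,\;w\bxi,\;2\bxi\cdot\bu)\,.
\end{aligned}
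\label{dictionary}
\end{equation}
All four matrices generate transformations that preserve $wv-y^2-\bu^2$. The last two generate shifts, $e^{cC+\bxi\cdot\bP}X(\lambda,\bp)=X(\lambda+c,\bp+\bxi)$. The map $X\mapsto\phi_X$ is holomorphic with values in $H^1$. We may therefore apply several operators in succession, and their matrices multiply in the same order.

The only integral over space that we need is
\begin{equation}
\int\frac{d^dx}{r}\,\phi_{X'}\phi_X=\frac{(4\pi)^h\Gamma(h)}{\langle X',X\rangle^{h}}\,,\qquad
\langle X',X\rangle=w'v+v'w+2y'y+2\bu'\cdot\bu\,.
\label{overlap}
\end{equation}
To see this, note that $\langle X(\lambda',\bp'),X(\lambda,\bp)\rangle=(\lambda+\lambda')^2+(\bp+\bp')^2$. For $\bp+\bp'=0$ the integral is elementary. The general case follows from the Lorentz invariance of the measure $d^dx/r$ on the light cone $(r,\bx)$ and analytic continuation.

Next let $K^\mu$ be a constant vector with real $\bK$. Denote by $\HH_K$ the operator $\HH(0)$ at energy $K^0$, with $\hp$ replaced by $\hp+\bK$. According to \eqref{dictionary}, $-r\HH_K$ is the sum of the constant $2aK^0$ and an operator corresponding to
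\begin{equation}
M(K)=M_0+\bK\cdot\bB+(K^\mu K_\mu+m^2)\,C\,.
\label{M}
\end{equation}
This matrix has rank two. Acting on a general $X$ one checks that
\begin{equation}
M(K)=2\kappa\,(Q_+-Q_-)\,,\qquad
Q_\pm=\frac{1}{4\kappa^2}\,X(\pm\kappa,-\bK)\,\big\langle X(\pm\kappa,\bK),\,\cdot\,\big\rangle\,,
\end{equation}
where $Q_\pm^2=Q_\pm$ and $Q_\pm Q_\mp=0$. With $\rho=e^{-2\kappa s}$ we thus have
\begin{equation}
R(\rho):=\rho\,e^{sM(K)}=\rho+(1-\rho)\,Q_+-\rho(1-\rho)\,Q_-\,.
\label{R}
\end{equation}

In Appendix \ref{appA} we show that for $0\le\rho\le1$ the matrix $R(\rho)$ keeps $w$ nonzero and keeps $(y/w,\bu/w)$ inside $\mathcal T$. Hence $\psi(s)=e^{2aK^0s}\phi_{e^{sM}X}$ lies in $H^1$ along the ray $\kappa s>0$. It solves $\partial_s\psi=-r\HH_K\psi$, and decays like $\rho^{h-\eta}$. Integrating this equation over $s$ gives, for $\Re\eta<h$,
\begin{equation}
\HH_K^{-1}\,\frac{\phi_X}{r}
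=\int_0^\infty ds\;e^{2aK^0s}\,\phi_{e^{sM(K)}X}
=\frac1{2\kappa}\int_0^1d\rho\;\rho^{\,h-\eta-1}\,\phi_{R(\rho)X}\,.
\label{bare}
\end{equation}
The last factor is holomorphic near the whole interval $[0,1]$. The formula therefore extends to all $\eta\notin\{h,h+1,\ldots\}$ if $\int_0^1$ is replaced by $(e^{2\pi i(h-\eta)}-1)^{-1}$ times a thin loop from $1$ around $0$. The excluded values are the Bohr levels.

\subsection{Scattering amplitudes}
\label{secamp}

We now expand every propagator of $G_N$ in powers of $z$, and write each term as a product of factors $(r\HH(0))^{-1}$ and of vertices multiplied by $-r$. Then we commute all plane waves to the left, where they shift $\bp'$ to $\bp'+\bk$ with $\bk=\sum_i\bk_i$. Each propagator becomes $\HH_K^{-1}$, where $K$ is $(E,\mathbf 0)$ plus the momenta of the photons that precede it. There are three kinds of vertex.

A single photon, absorbed when the running momentum is $K$, contributes $-eR_i$ with $R_i=r\,\ep_i^\mu\,\partial\HH_K/\partial K^\mu$ taken at the midpoint $\bar K=K+k_i/2$. By \eqref{dictionary} this is the constant $2ae\ep_i^0$ plus an operator corresponding to
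\begin{equation}
e\,\ep_i^\mu\frac{\partial M}{\partial K^\mu}(\bar K)=e\,\big(\bep_i\cdot\bB+2\,\ep_i\cdot\bar K\;C\big)\,.
\label{photonvertex}
\end{equation}
The seagull corresponds to $2e^2\ep_i\cdot\ep_j\,C$. The fine-structure vertex is
\begin{equation}
\frac{z^2}{r}=z^2\int_0^\infty dc\;e^{-cr}\,,\qquad e^{-cr}\phi_X=\phi_{e^{cC}X}\,.
\label{fine}
\end{equation}
Cutting this integral off at $c=\Lambda$ multiplies the vertex by a function that lies between $0$ and $1$ and tends to $1$. By \eqref{Hardy} the cut-off vertices are uniformly bounded and converge strongly, and so does any product containing them. All $c$-integrals below are understood as this limit.

Both photon vertices can be generated by promoting $K$ to the function
\begin{equation}
K^\mu(s)=(E,\mathbf 0)^\mu+\sum_{i=1}^N\Big[k_i^\mu\,\theta(s-s_i)+e\,\ep_i^\mu\,\delta(s-s_i)\Big]\,,\qquad\theta(0)=\tfrac12\,.
\label{K}
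\end{equation}
Indeed, $M(K)$ is quadratic in $K$. The term of $M(K(s))$ linear in $\ep_i$ is $\delta(s-s_i)$ times \eqref{photonvertex}, and the term in $\ep_i\ep_j$ is $\delta(s-s_i)\delta(s_i-s_j)$ times the seagull. Terms with $\ep_i\ep_i$ are never needed. The constants $2ae\ep_i^0$ come from $2a\int K^0ds$. Letting the photons sit at $s_i$ and the fine-structure vertices at $t_j$, the product of all matrices along the line is
\begin{equation}
g=\mathcal P\exp\int_0^Sds\,\Big[M\big(K(s)\big)+\sum_{j=1}^n c_j\,\delta(s-t_j)\,C\Big]\,,
\label{g}
\end{equation}
with later times on the left. This is a finite product of the matrices displayed above.

Finally we use \eqref{bare} for every propagator and \eqref{overlap} at the end of the line. The integrals over the lengths of the segments, summed over all orderings, combine into unrestricted integrals over the positions. We arrive at the master formula
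\begin{equation}
\boxed{\;
\begin{aligned}
\mathfrak D_N={}&(4\pi)^h\Gamma(h)\sum_{n=0}^\infty\frac{z^{2n}}{n!}\int_0^\infty\!dS\,\prod_{i=1}^N\int_0^S\!ds_i\,
\prod_{j=1}^n\int_0^S\!dt_j\int_0^\infty\!dc_j\\
&\times\frac{\exp\big[2a\int_0^SK^0(s)\,ds\big]}{\langle X',\,g\,X\rangle^{h}}\;\lin
\end{aligned}\;}
\label{master}
\end{equation}
where $X=X(\lambda,\bp)$, $X'=X(\lambda',\bp'+\bk)$, and the physical value is $z=a$. As written, it applies when all $\kappa_I$ are real and $\Re\eta_I<h$. This includes all Euclidean (imaginary) energies. Otherwise it is to be read ordering by ordering, with each segment integrated in its own variable $\rho$ as described after \eqref{bare}.

It remains to sum the series. Suppose that
\begin{equation}
a<z_c:=h-\tfrac12\,,\qquad
|\eta_I-h-l|>z_c-\sqrt{z_c^2-a^2}\quad\text{for all $I$ and all }l=0,1,2,\ldots
\label{cond}
\end{equation}
Appendix \ref{appB} shows that each $\HH(z)^{-1}$ is then holomorphic in a disc $|z|<z_*$ with $z_*>a$. The photon vertices are bounded and independent of $z$, so $\mathfrak D_N$ is holomorphic there too, and \eqref{master} is its Taylor series. \emph{Under the conditions \eqref{cond}, the master formula converges at $z=a$ to the exact dressed propagator.} By Cauchy's estimate, the remainder after order $z^{2n}$ is $O\big((a/z')^{2n}\big)$ for every $z'$ between $a$ and $z_*$. At Euclidean energies one can take $z_*=z_c$.

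In four dimensions $z_c=1/2$, the coupling at which the scalar falls to the centre. The second condition removes a disc around each Bohr level, whose radius is the fine-structure shift of the ground state in the variable $\eta$. It holds for all Euclidean energies and all real energies between $-m$ and the ground state.

\subsection{The kinematic factor}

The quantity $\langle X',gX\rangle$ takes the place of the Bern--Kosower exponent. At $\ep_i=0$ it can be written out completely. Insert $e^{sM}=1+\sum_\pm(e^{\pm2\kappa s}-1)Q_\pm$ on each segment. A term in the resulting sum is a \emph{chain}, that is, a choice of $q\ge0$ segments with a sign for each. Number the chosen segments in order. Let $\ell_b$ be the length of the $b$th one, $\bK_b$ its running momentum, and $\lambda_b=\pm\kappa_b$. Then
\begin{equation}
\langle X',gX\rangle\big|_{\ep=0}=\sum_{\text{chains}}\;\prod_{b=1}^q\frac{e^{2\lambda_b\ell_b}-1}{4\lambda_b^2}\;
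\prod_{b=0}^q\Big[(\lambda_b+\lambda_{b+1}+c_{b,b+1})^2+(\bK_{b+1}-\bK_b)^2\Big]\,.
\label{chain}
\end{equation}
Here $c_{b,b+1}$ is the sum of the $c_j$ lying between the two segments. The ends enter as $(\lambda_0,\bK_0)=(\lambda,-\bp)$ and $(\lambda_{q+1},\bK_{q+1})=(\lambda',\bp'+\bk)$. Note that $\eta$ appears in \eqref{master} only through the exponential prefactor, and $D$ only through the power $h$.

\subsection{Gauge invariance}

If $\ep_i=k_i$, the $i$th term of \eqref{K} equals $k_i\theta(s-s_i+e)$ to first order in the polarisation. The integrand of \eqref{master} then becomes $-e\,\partial/\partial s_i$ of the integrand without $\ep_i$. Only the boundary terms at $s_i=0$ and $s_i=S$ survive. They are the $(N-1)$-photon propagators with $e^{ik_i\cdot x}$ attached to one end or the other. This is the Ward identity, and it holds for each $n$ separately.

\subsection{Applications}
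\label{secapp}

In this subsection $D=4$. As a test of the fine-structure vertex take $N=0$, $\lambda=\lambda'=\kappa$ and $\bp=\bp'=0$, in units where $2\kappa=1$. Since $X(\kappa,\mathbf 0)$ is an eigenvector of $M$, each outer segment gives a factor $1/(1-\eta)$, and
\begin{equation}
\mathfrak D_0=\frac{4\pi}{1-\eta}+\frac{4\pi z^2}{(1-\eta)^2}\int_0^\infty\frac{dc}{(1+c)^2}+O(z^4)\,.
\label{checkscalar}
\end{equation}
The pole moves to $\eta=1-z^2$, in agreement with the exact ground state $\eta=\frac12+(\frac14-z^2)^{1/2}$.

In two cases the series stops after its first term. One is a scalar whose mass is replaced by $m-a/r$. The $1/r^2$ terms then cancel, and the only other change is $2aK^0\to2a(K^0+m)$. The other is nonrelativistic hydrogen. Here the operator to be inverted is $(\hp+e\mathbf A)^2-2m(E+a/r+eA^0)$, with $A$ the photon field, so the derivation above applies with
\begin{equation}
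K^\mu K_\mu+m^2\to\bK^2-2mK^0\,,\qquad 2aK^0\to2ma\,,\qquad \kappa^2=-2mE\,,\qquad\eta=ma/\kappa\,.
\end{equation}
Every hydrogen bound state is a finite combination of derivatives of $\phi_{\lambda,\bp}$. For a transition amplitude we omit the two outer propagators. The ordering $1,\ldots,N$ then contributes the corresponding derivatives of
\begin{equation}
4\pi\prod_{j=1}^{N-1}\int_0^1\frac{d\rho_j}{2\kappa_j}\,\rho_j^{-\eta_j}\;
\frac{1}{\big\langle X',(1+O_N)R(\rho_{N-1})\cdots R(\rho_1)(1+O_1)X\big\rangle}\;\lin\,,
\label{hydrogen}
\end{equation}
where $O_i=e\,\ep_i^\mu\,\partial M/\partial K^\mu$ at the midpoint. Diagrams with seagulls have the same form with fewer integrals. Thus each diagram for an $N$-photon transition of hydrogen, with full retardation, is an at most $(N-1)$-fold Euler integral whose denominator is a power of one polynomial, quadratic in each variable.

Let us recover the known case $N=2$. Take transverse polarisations, $|\bk_1|=|\bk_2|=k$, and the ground state, for which $\lambda=ma$. Since
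$\bep_1\cdot\hp\,\phi_{\lambda,\bk_1}=\lambda\,\bep_1\cdot\partial_{\bk_1}\phi_{\lambda,\bk_1}/r$,
equations \eqref{overlap} and \eqref{bare} give
\begin{align}
\mathcal M&:=2\,\langle1s|\,\bep_2\cdot\hp\,e^{i\bk_2\cdot\bx}\;\HH^{-1}\,\bep_1\cdot\hp\,e^{i\bk_1\cdot\bx}\,|1s\rangle\nonumber\\
&=\frac{8\lambda^5}{\kappa}\int_0^1d\rho\,\rho^{-\eta}\left[\frac{\rho\;\bep_1\cdot\bep_2}{W^2}
-\frac{4\rho^2\,(\bep_1\cdot\bk_2)(\bep_2\cdot\bk_1)}{W^3}\right],\\
W&=\rho\,\big[4\lambda^2+(\bk_1+\bk_2)^2\big]+\frac{1-\rho}{4\kappa^2}\,\big(A_+^2-\rho A_-^2\big)\,,\qquad A_\pm=(\lambda\pm\kappa)^2+k^2.\nonumber
\end{align}
Factorising $W$ turns the two terms into two Appell functions $F_1$, which is the form found by Gavrila and Costescu \cite{GC}. At $k=0$ and $\kappa=\lambda$ we have $W=4\lambda^2$ and $\mathcal M=\frac12\bep_1\cdot\bep_2$. The two orderings then cancel the seagull, as the Thomas--Reiche--Kuhn sum rule requires.

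\section{Spinor QED}

\subsection{Master formula}

We now set $D=4$ and $\{\gamma^\mu,\gamma^\nu\}=-2\eta^{\mu\nu}$. As in vacuum \cite{Spin,Notes}, we pass to the second-order form of the propagator,
\begin{equation}
\frac1{m+\slashed\Pi}=(m-\slashed\Pi)\,\Big[\Pi^2+m^2+\frac{ie}{2}\gamma^\mu\gamma^\nu F_{\mu\nu}\Big]^{-1}.
\label{second}
\end{equation}
For $a<\sqrt3/2$ the Dirac--Coulomb Hamiltonian is self-adjoint on $H^1$ \cite{Thaller}, so there is no boundary condition to choose at the origin. With $\bal=\gamma^0\bm\gamma$, the operator in square brackets is, in the Coulomb field, the value at $z=a$ of
\begin{equation}
\HH(z)=\hp^2+\kappa^2-\frac{2\kappa\eta}{r}-\frac{z^2+iz\,\bal\cdot\bx/r}{r^2}\,.
\label{Hspin}
\end{equation}
Each photon adds to \eqref{vertices} the spin vertex $e\,\Sigma_i\,e^{ik_i\cdot x}$, where $\Sigma_i=\frac12[\slashed\ep_i,\slashed k_i]$. Let $\mathfrak K_N$ be the matrix element \eqref{defD} formed with these propagators and vertices.

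After multiplication by $-r$, both new vertices are covered by \eqref{dictionary}. The photon spin vertex corresponds to $e\Sigma_iC$. The spin coupling to the nucleus is
\begin{equation}
iz\,\frac{\bal\cdot\bx}{r^2}=z\int_0^\infty dc\;c\;\bal\cdot\frac{\partial}{\partial\bxi}\,e^{-cr+i\bxi\cdot\bx}\Big|_{\bxi=0}\,,
\end{equation}
and the remark after \eqref{fine} applies to it without change. So we only need to add two sources to \eqref{g}:
\begin{equation}
\tilde g=\mathcal P\exp\int_0^Sds\,\Big[M\big(K(s)\big)+\sum_{i=1}^Nb_i\,\delta(s-s_i)\,C
+\sum_{j=1}^n\delta(s-t_j)\,\big(c_jC+\bxi_j\cdot\bP\big)\Big]\,.
\end{equation}
The steps of Section \ref{secamp} now give
\begin{equation}
\boxed{\;
\begin{aligned}
\mathfrak K_N={}&4\pi\sum_{n=0}^\infty\frac1{n!}\int_0^\infty\!dS\,\prod_{i=1}^N\int_0^S\!ds_i\,
\prod_{j=1}^n\int_0^S\!dt_j\int_0^\infty\!dc_j\\
&\times\mathcal S\;\frac{\exp\big[2a\int_0^SK^0(s)\,ds\big]}{\langle X',\,\tilde g\,X\rangle}\;\bigg|_{b=\bxi=0}\;\lin
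\end{aligned}\;}
\label{spinmaster}
\end{equation}
with the spin operator
\begin{equation}
\mathcal S=\mathcal P\,\prod_{i=1}^N\Big(1+e\,\Sigma_i\frac{\partial}{\partial b_i}\Big)\prod_{j=1}^n\Big(z^2+z\,c_j\,\bal\cdot\frac{\partial}{\partial\bxi_j}\Big)\,.
\label{spinop}
\end{equation}
Here $\mathcal P$ orders the Dirac matrices by the times $s_i$ and $t_j$. The terms are to be grouped by their total power of $z$, and each power receives finitely many contributions. Since $\Sigma_i$ is linear in $\ep_i$, every photon couples either through its orbital or through its spin vertex. This is the spin-orbit decomposition of \cite{Spin,Notes}.

Suppose now that
\begin{equation}
a<z_c:=\frac{\sqrt3}2\,,\qquad
|\eta_I-l|>1-\sqrt{1-a^2}\quad\text{for all $I$ and all }l=1,2,\ldots
\label{condspin}
\end{equation}
By Appendix \ref{appB}, the inverse of \eqref{Hspin} is holomorphic in a disc of radius greater than $a$, and of radius at least $z_c$ at Euclidean energies. \emph{Under the conditions \eqref{condspin}, the series \eqref{spinmaster} therefore converges geometrically at $z=a$ to the exact kernel.} The first condition holds for $Z\le118$.

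The dressed Dirac propagator follows from \eqref{second}. The photon part of $\slashed\Pi$ gives terms $-e\slashed\ep_i$ times the $(N-1)$-photon kernel, with $\bp'$ shifted by $\bk_i$. The background part of $m-\slashed\Pi$ can be moved onto an endpoint function $\phi_{\lambda',\bp'}$. It turns this into a combination of $\phi_{\lambda',\bp'}/r$ and its first derivatives with respect to $\lambda'$ and $\bp'$. No further integral is needed.

\subsection{Applications}

We repeat the test \eqref{checkscalar}. A single spin vertex does not contribute between $s$-waves. Two spin vertices add $4\pi z^2\mathcal I/(1-\eta)^2$. On the middle segment, \eqref{R} gives
\[
\big\langle X(\kappa+c',\bxi'),R(\rho)X(\kappa+c,\bxi)\big\rangle
=\big[(1+c)(1+c')-\rho cc'\big]^2+2\rho\,\bxi\cdot\bxi'+\ldots\,,
\]
where the omitted terms are at least quadratic in $\bxi$ or in $\bxi'$. Using $\bal\cdot\bal=3$, we find at $\eta=1$
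\begin{equation}
\mathcal I=-6\int_0^1\!d\rho\int_0^\infty\!\!\int_0^\infty\!\frac{cc'\,dc\,dc'}{[(1+c)(1+c')-\rho cc']^4}
=-\sum_{l=0}^\infty\frac1{(l+2)(l+3)}=-\frac12\,.
\end{equation}
In the second step we substituted $c=x/(1-x)$, likewise for $c'$, and expanded in $\rho$. The pole now moves to $\eta=1-z^2/2$, as required by Sommerfeld's value $\eta=\sqrt{1-z^2}$.

For the Pauli equation the $n=0$ term is again exact, with the replacements of Section \ref{secapp} and $\Sigma_i=i\bm\sigma\cdot(\bk_i\times\bep_i)$.

\section{One-loop amplitudes}
\label{secloop}

We remain in $D=4$ and take Euclidean energies: $E=iE_4$, and the $k_i^0$ are imaginary with sum zero. All $\kappa_I$ are then real. With the energy-conserving $\delta$-function removed, the scalar amplitude is the multilinear part of $-\Tr\ln$,
\begin{equation}
\Gamma_N=\int\frac{dE_4}{2\pi}\sum_q\frac1q\,\Tr\big(-\HH^{-1}V\big)^q\,\lin\,,
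\label{defGamma}
\end{equation}
where $V$ is the sum of the vertices. For the spinor loop we include the Dirac trace and a factor $-\frac12$.

We expand in $z$ and introduce proper times as before. The overlap \eqref{overlap} must now be replaced by the trace of an operator $\mathcal U$ with $\mathcal U\phi_X=\phi_{gX}$. In Appendix \ref{appC} we show that this trace is
\begin{equation}
\chi(g)=-\mathop{\rm Res}_{t=\zeta}\;\frac{(1-t^2)^2}{\det(1-tg)}\,,
\label{chi}
\end{equation}
where $\zeta$ is the root of smallest modulus of the $6\times6$ determinant. This root is simple, so $\chi$ is analytic in $g$, and the vertices are again generated by differentiation.

To combine the orderings, mark an origin on the loop. Integrating over its position produces the total length $S$, which we compensate by a factor $1/S$. The plane waves, collected at the origin, give the matrix $e^{\bk\cdot\bP}$. Thus
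\begin{equation}
\boxed{\;
\begin{aligned}
\Gamma_N={}&\sum_{n=0}^\infty\frac{z^{2n}}{n!}\int\frac{dE_4}{2\pi}\int_0^\infty\frac{dS}{S}\prod_{i=1}^N\int_0^S\!ds_i\,
\prod_{j=1}^n\int_0^S\!dt_j\int_0^\infty\!dc_j\\
&\times\exp\Big[2a\int_0^SK^0(s)\,ds\Big]\;\chi\big(e^{\bk\cdot\bP}g\big)\;\lin
\end{aligned}\;}
\label{loopmaster}
\end{equation}
The spinor formula is obtained by replacing $g$ with $\tilde g$ and $z^{2n}$ with $-\frac12\operatorname{tr}_\gamma\mathcal S$.

This is an identity between distributions in the $\bk_i$. Each term is defined by integrating against smooth, compactly supported wave packets, keeping neighbouring vertices a distance $\delta$ apart on the loop (a seagull counts as one vertex), and letting $\delta\to0$. Appendix \ref{appC} proves that \emph{for $N\ge5$ these limits exist, and the series converges at $z=a$ to the exact amplitude for all $a<z_c$}, in both scalar and spinor QED. For $N\le4$ the integrand is the same, but the diagrams need ultraviolet subtractions, which we do not discuss.

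\section{Outlook}

We have extended the master formulas for the open line and the closed loop to the field of a point nucleus. All orderings of the photons, and the seagull diagrams, are still contained in one integrand. A product of small matrices replaces the worldline Green function.

Three limitations should be kept in mind. First, the relativistic result is a convergent series rather than a single integral, and each fine-structure vertex costs two more integrations. We have not studied its numerical efficiency. Second, we have not proved convergence inside the discs excluded by \eqref{cond} and \eqref{condspin}. Energies in the continuum are reached only as boundary values, with the series summed before the limit is taken. Third, the loop amplitudes with $N\le4$, among them Delbr\"uck scattering and photon splitting, remain to be renormalised in this representation.

Since the photons are off shell, they can be sewn in pairs. This suggests a route to the bound-state self-energy that avoids partial waves, which we leave for future work.

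\subsection*{Problems}
These checks are not used in any of the proofs.
\begin{enumerate}
\item Show that $M(K)^3=4\kappa^2M(K)$.
\item For $D=4$, $a=0$ and $\bp=\bp'=0$, obtain $\mathfrak D_0=4\pi/[(\lambda+\lambda')(\lambda+\kappa)(\lambda'+\kappa)]$ from \eqref{master}, and compare with the momentum integral.
\item Derive $\chi(e^{SM(K)})=\sum_{l\ge1}l^2e^{-2\kappa Sl}$ from \eqref{chi}.
\end{enumerate}

\appendix

\section{Appendix: The flow on $\mathcal T$}
\label{appA}

Write $e^{sM(K)}X=w\,X(\lambda,\bp)$ and $\bq=\bp+\bK$. From \eqref{dictionary},
\begin{equation}
\dot w=2\lambda w\,,\qquad\dot\lambda=\kappa^2+\bq^2-\lambda^2\,,\qquad\dot\bq=-2\lambda\bq\,.
\end{equation}
The combinations $\lambda_\pm=\lambda\pm i\sqrt{\bq^2}$ obey $\dot\lambda_\pm=\kappa^2-\lambda_\pm^2$, and
\begin{equation}
w(s)=w(0)\prod_\pm\Big(\cosh\kappa s+\lambda_\pm(0)\,\frac{\sinh\kappa s}{\kappa}\Big)\,.
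\end{equation}
In $\mathcal T$ we have $\Re\lambda_\pm>0$, because $|\Im\sqrt{\bq^2}|\le|\Im\bq|$. For $\kappa s>0$ we also have $\Re(\kappa\coth\kappa s)>0$. Hence $w$ never vanishes.

Next let $\mu=\Re\lambda-|\Im\bq|$. This is the minimum of $\Re(\lambda-i\bn\cdot\bq)$ over real unit vectors $\bn$. For fixed $\bn$,
\begin{equation}
\frac{d}{ds}(\lambda-i\bn\cdot\bq)=\kappa^2+(\bq+i\lambda\bn)^2\,,
\label{margin}
\end{equation}
and for a minimising $\bn$ one has $\Im(\bq+i\lambda\bn)=\mu\bn$. Suppose that $\mu$ reaches zero for a first time. Then $\bq+i\lambda\bn$ is a real vector $\bxi$, and the derivative of $\Re(\lambda-i\bn\cdot\bq)$ with respect to $\kappa s$ is $\Re(\kappa+\bxi^2/\kappa)>0$. So $\mu$ was negative just before, a contradiction. The flow thus stays in $\mathcal T$.

The endpoint $\rho=0$ is also regular. There $R(0)X=Q_+X$, which is $X(\kappa,-\bK)$ times the nonzero number $w(\lambda_++\kappa)(\lambda_-+\kappa)/4\kappa^2$.

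For real $\kappa$ we can say more. Equation \eqref{margin} gives $\dot\mu\ge\kappa^2-\mu^2$ almost everywhere, so $\mu(s)\ge\kappa\tanh\kappa s$. The flow of $\lambda_\pm$ maps the right half-plane onto the disc with diameter $[\kappa\tanh\kappa s,\kappa\coth\kappa s]$. This bounds $\lambda$ and $\bq^2$, and hence also $|\bq|^2=\Re\bq^2+2|\Im\bq|^2$. \emph{For real $\kappa$ and $s>0$, the image of $\mathcal T$ lies in a compact subset of $\mathcal T$.}

\section{Appendix: Analyticity in $z$}
\label{appB}

Fix $\kappa$ and $\eta$, and let $|z|<z_c$. We show that $\HH(z):H^1\to H^{-1}$ is invertible unless
\begin{equation}
\eta=n_r+\tfrac12+\nu\,,\qquad n_r=0,1,2,\ldots\,,
\label{poles}
\end{equation}
where $\nu$ is one of the numbers
\begin{equation}
\begin{aligned}
\nu&=\sqrt{J^2-z^2}\,, & J&=h-\tfrac12,\;h+\tfrac12,\;\ldots &&\text{(scalar)},\\
\nu&=\sqrt{J^2-z^2}\pm\tfrac12\,, & J&=1,2,\ldots &&\text{(spinor)}.
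\end{aligned}
\label{nu}
\end{equation}
Since $\Re\sqrt{J^2-z^2}\ge\sqrt{J^2-|z|^2}$, we have $\Re\nu>0$ in every case. This is the origin of the two values of $z_c$. Partial waves are used only in this proof.

\subsection*{Radial reduction}

Write $\psi=r^{-h}f(r)Y$, with $Y$ a normalised spherical harmonic. In the sector $J$, by Hardy's inequality, the squared $H^1$ norm is equivalent to
\begin{equation}
\|f\|_J^2=\int_0^\infty dr\,\Big[|f'|^2+\Big(1+\frac{J^2}{r^2}\Big)|f|^2\Big]\,,
\end{equation}
uniformly in $J$. For the scalar, $\HH(z)$ acts on $f$ as
\begin{equation}
-\frac{d^2}{dr^2}+\frac{\nu^2-\frac14}{r^2}+\kappa^2-\frac{2\kappa\eta}{r}\,.
\label{radial}
\end{equation}

For the spinor we follow Martin and Glauber \cite{MG}. On each chirality $\bal=\pm\bm\sigma$. The two spinor harmonics with total angular momentum $J-\frac12$ have $\mathbf L^2=J(J\mp1)$, and $\bm\sigma\cdot\bx/r$ exchanges them. In terms of Pauli matrices $\tau_i$ acting on this pair, the coefficient of $1/r^2$ is
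\begin{equation}
\mathbf L^2-z^2-iz\,\frac{\bal\cdot\bx}{r}=\Theta^2+\Theta\,,\qquad
\Theta=-J\tau_3\pm iz\tau_1\,,\qquad\Theta^2=J^2-z^2\,.
\end{equation}
Its eigenvalues are $\nu^2-\frac14$, so we again obtain \eqref{radial}. The eigenprojections $\frac12\big(1\pm\Theta/\sqrt{J^2-z^2}\big)$ are bounded uniformly in $J$, and are therefore bounded on $H^1$.

\subsection*{A model operator}

Let $\HH_*(z)$ be the operator with $\kappa=1$ and $\eta=0$. Let $B_\nu(f)$ be its quadratic form in one channel, and $\vartheta=\arg\nu\in(-\frac\pi2,\frac\pi2)$. Then
\begin{equation}
\Re\big[e^{-i\vartheta}B_\nu(f)\big]=\cos\vartheta\int_0^\infty dr\,\Big[|f'|^2-\frac{|f|^2}{4r^2}+\frac{|\nu|^2}{r^2}|f|^2+|f|^2\Big]\,.
\end{equation}
The first two terms together are nonnegative by Hardy's inequality. Keeping a small fraction of them, we bound the right-hand side below by a positive constant times $\|f\|_J^2$. The constant is uniform in $J$, since $\nu/J\to1$. By the Lax--Milgram lemma each channel is invertible, with a uniform bound. So $\HH_*(z)$ is an isomorphism.

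\subsection*{The full operator}

The operator $\hp^2+\kappa^2$ is also an isomorphism, since $\Re\kappa>0$. Let $\varphi$ be smooth, compactly supported and equal to $1$ near the origin. Consider
\[
\HH_*(z)\,\varphi-\varphi\,\HH(z)\qquad\text{and}\qquad(\hp^2+\kappa^2)(1-\varphi)-(1-\varphi)\,\HH(z)\,.
\]
The first maps $H^1$ boundedly into $L^2$ functions with fixed compact support. The second is the sum of such a map and a bounded potential vanishing at infinity. By Rellich's theorem both are compact from $H^1$ to $H^{-1}$. Splitting $\psi=\varphi\psi+(1-\varphi)\psi$ therefore gives
\begin{equation}
\|\psi\|_{H^1}\le\text{const}\,\big(\|\HH(z)\psi\|_{H^{-1}}+\|\mathcal C\psi\|\big)
\end{equation}
with $\mathcal C$ compact. Thus $\HH(z)$ has closed range and finite-dimensional kernel. The index of such operators is locally constant and unchanged by compact perturbations \cite[Ch.~IV, \S5]{Kato}. At $z=0$ it vanishes, because $1/r$ is compact from $H^1$ to $H^{-1}$. Hence it vanishes in the whole disc, and $\HH(z)$ is invertible whenever it has no zero mode.

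A zero mode gives a solution of \eqref{radial} with $\|f\|_J<\infty$. As $\Re\nu>0$, finiteness at the origin forces
\[
f\propto r^{\nu+1/2}e^{-\kappa r}\,{}_1F_1\big(\nu+\tfrac12-\eta;\,2\nu+1;\,2\kappa r\big)\,.
\]
This grows exponentially unless \eqref{poles} holds, which proves the claim.

Finally, let $J_0$ be the smallest value of $J$. For $|z|\le a$,
\begin{equation}
\big|\sqrt{J^2-z^2}-J\big|=\frac{|z|^2}{\big|\sqrt{J^2-z^2}+J\big|}\le J_0-\sqrt{J_0^2-a^2}\,.
\end{equation}
So \eqref{cond} or \eqref{condspin} excludes \eqref{poles} on the closed disc $|z|\le a$. Invertibility is an open condition and $\HH(z)$ is polynomial in $z$. The inverse is therefore holomorphic on a larger disc. If $\Re\eta=0$, then \eqref{poles} is impossible for all $|z|<z_c$.

\section{Appendix: Traces}
\label{appC}

Here $D=4$ and the energies are Euclidean. The operator $L_K=r[(\hp+\bK)^2+\kappa^2]$ is self-adjoint on $\mathcal H=L^2(d^3x/r)$, with form domain $H^1$. By \eqref{poles} at $z=0$, its eigenvalues are $2\kappa l$ with multiplicity $l^2$, for $l\ge1$. Thus $e^{-sL_K}$ is trace class. Uniqueness for the evolution equation gives $e^{-sL_K}\phi_X=\phi_{e^{sM(K)}X}$.

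\subsection*{The character}

Let $\mathcal U$ be a product of at least one factor $e^{-sL_K}$ with $s>0$, of factors $e^{-cr}$ with $\Re c\ge0$, and of unitaries $e^{i\bxi\cdot\bx}$ and $e^{r\bxi\cdot\nabla}$ with real $\bxi$. The last of these are Lorentz boosts of the light cone. Each factor induces a map of the convex set $\mathcal T$ into itself. By Appendix \ref{appA}, the composite map has its image in a compact convex subset. Brouwer's theorem then gives a fixed point $X_*=X(\lambda_*,\bp_*)$, say $gX_*=\zeta^{-1}X_*$.

Take orthogonal complements with respect to the invariant form $wv-y^2-\bu^2$. Then $g$ induces on $X_*^\perp/X_*$ a $4\times4$ matrix $\bar g$ that preserves $\delta\lambda^2+\delta\bp^2$. The derivative of the map of $\mathcal T$ at the fixed point is $\zeta\bar g$, and
\begin{equation}
\det(1-tg)=(1-t/\zeta)\,(1-t\zeta)\,\det(1-t\bar g)\,.
\label{charpoly}
\end{equation}

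Let $\mathcal H_l$ be the span of the derivatives of $\phi_{\lambda,\bp}$ of order at most $l$ at the fixed point. These are polynomials in $(r,\bx)$ times $\phi_{X_*}$, subject only to the relation $r^2=\bx^2$. Each $\mathcal H_l$ is invariant under $\mathcal U$. Their union is dense: a vector orthogonal to all of them is orthogonal to every $\phi_{\lambda,\bp}$ by analyticity, and so vanishes. By the chain rule, $\mathcal U$ acts on $\mathcal H_l/\mathcal H_{l-1}$ as $\zeta$ times the $l$th symmetric power of $\zeta\bar g$, taken modulo multiples of $r^2-\bx^2$.

In particular, if $\beta$ is an eigenvalue of $\zeta\bar g$, then $\zeta\beta^l$ is an eigenvalue of $\mathcal U$ for every $l$. Compactness forces $|\beta|<1$. Since $|\det\bar g|=1$, also $|\zeta|<1$. By \eqref{charpoly}, $t=\zeta$ is then a simple root, and the one of smallest modulus. Computing the trace in an orthonormal basis adapted to the $\mathcal H_l$, we get
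\begin{equation}
\Tr\mathcal U=\frac{\zeta\,(1-\zeta^2)}{\det(1-\zeta\bar g)}\,.
\end{equation}
By \eqref{charpoly} this is \eqref{chi}.

\subsection*{Vertex insertions}

Apart from constants and the factors $e^{-cr}$, the vertices are linear combinations of $r$, $\bx$ and $r\nabla$. These generate unitary groups that were admitted in $\mathcal U$. An integration by parts gives, for $\bK=0$,
\begin{equation}
\|r\nabla\psi\|_{\mathcal H}^2+\kappa^2\|r\psi\|_{\mathcal H}^2=\Re\,(r\psi,L_K\psi)_{\mathcal H}+\|\psi\|_{\mathcal H}^2\,.
\end{equation}
So each generator is bounded relative to $L_K$, and conjugation with a plane wave extends this to all $\bK$. Its product with $e^{-sL_K}$ is therefore trace class. When every vertex is preceded by a segment of positive length, we may differentiate $\Tr\mathcal U=\chi(g)$ once with respect to each group parameter. This yields the integrand of \eqref{loopmaster}.

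\subsection*{Convergence for $N\ge5$}

Let $\Omega=(\hp^2+\kappa^2)^{1/2}$ with $\kappa^2=m^2+E_4^2$, and let $\|\cdot\|_q$ denote the Schatten norm. We use the inequality \cite[Thm.~4.1]{Simon}
\begin{equation}
\|f(\bx)\,u(\hp)\|_q\le(2\pi)^{-3/q}\,\|f\|_{L^q}\|u\|_{L^q}\,,\qquad2\le q<\infty\,.
\end{equation}
For a Schwartz function $f$ and $N>3$ it gives $\|f\,\Omega^{-1}\|_N\le\text{const}\,\kappa^{3/N-1}$.

After smearing, a one-photon vertex is a sum of products of such an $f$ with one of $1$, $E$, $\hp$ and $1/r$. Each of these four, multiplied by $\Omega^{-1}$, is bounded uniformly in $E_4$. Hence
\begin{equation}
\|\Omega^{-1}V_i\,\Omega^{-1}\|_N\le\text{const}\,\kappa^{3/N-1},\qquad
\|\Omega^{-1}V_{ij}\,\Omega^{-1}\|_{N/2}\le\text{const}\,\kappa^{6/N-2}.
\end{equation}
The operators $\Omega\,\HH(z)^{-1}\Omega$ are bounded uniformly in $E_4$, and locally uniformly in $|z|<z_c$. Indeed, the ratios $\kappa_I/\kappa$ are bounded above and below. After a dilation, $\HH(z)$ depends only on $z$ and on $\eta$, which ranges over the compact interval $[-ia,ia]$, where Appendix \ref{appB} applies.

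H\"older's inequality now bounds each trace in \eqref{defGamma} by a constant times $\kappa^{3-N}$. For $N\ge5$ this is integrable over $E_4$. Thus $\Gamma_N$ is holomorphic in $|z|<z_c$, and its Taylor series converges at $z=a$.

It remains to identify the coefficients. The restriction $s>\delta$ replaces $(L_K-2aE)^{-1}$ by
\[
e^{-\delta(L_K-2aE)}\,(L_K-2aE)^{-1}.
\]
As $E$ is imaginary, this function of $L_K$ is bounded in modulus by $L_K^{-1}$. The cut-off propagators are thus uniformly bounded from $H^{-1}$ to $H^1$ and converge strongly, like the cut-off fine-structure vertices. A strongly convergent sequence, multiplied on the right by a fixed Schatten-class operator, converges in that Schatten norm. So the traces converge as $\delta\to0$ and $\Lambda\to\infty$, and the bound $\kappa^{3-N}$ lets us take the limit under the energy integral. With the cutoffs in place, the integrals over proper times, the $c_j$ and the wave packets converge absolutely in trace norm, and commute with the trace. This proves \eqref{loopmaster} and its spinor version.

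\end{document}
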